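\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\st}{\, | \,}
\newcommand{\fri}{{\mathrm{i}}}
\newcommand{\frj}{{\mathrm{j}}}
\newcommand{\frk}{{\mathrm{k}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{On zero sets of central quaternionic polynomials:\\ a proof by diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

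\begin{abstract}
Let $I$ be a left ideal of quaternionic polynomials in $n$ central variables. A theorem of Alon and Paran, found independently by Gori, Sarfatti and Vlacci, says that a polynomial vanishes on the whole zero set of $I$ in $\HH^n$ as soon as it vanishes at those zeros whose coordinates commute. We give a short, self-contained proof, whose only tool is the simultaneous diagonalization of commuting operators on a complex vector space.
\end{abstract}

\section{Introduction}

Let $\HH$ denote the real quaternions, and put $R=\HH[x_1,\dotsc,x_n]$, where the variables are central. A polynomial $g=\sum_\alpha g_\alpha x^\alpha\in R$ is evaluated at a point $p=(q_1,\dotsc,q_n)\in\HH^n$ by the rule
$$g(p)=\sum_\alpha g_\alpha p^\alpha,\qquad p^\alpha=q_1^{\alpha_1}q_2^{\alpha_2}\dotsm q_n^{\alpha_n}.$$
Write $\HH^n_c$ for the set of points whose coordinates commute pairwise. A left ideal $I\subseteq R$ then has two zero sets,
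$$\V(I)=\{p\in\HH^n \st g(p)=0 \text{ for all } g\in I\},\qquad \V_c(I)=\V(I)\cap\HH^n_c.$$

The central Nullstellensatz of Alon and Paran \cite[Theorem 1.2]{AP21} states that the polynomials vanishing on $\V_c(I)$ are exactly the elements of $\sqrt I$, the intersection of the left ideals which contain $I$ and are completely prime in the sense of Reyes \cite{Reyes}. Gori, Sarfatti and Vlacci \cite{GSV24} showed that for $n=2$ one may replace $\V_c(I)$ by $\V(I)$ in this statement, and conjectured the same for every $n$. Their conjecture was settled by Alon and Paran \cite{AP24}, and independently by themselves \cite{GSV26}. It amounts to the following theorem, of which we give a new proof.

\begin{thm}\label{thm:main}
For every left ideal $I\subseteq R$, each $f\in R$ that vanishes on $\V_c(I)$ also vanishes on $\V(I)$.
\end{thm}

Since $\V_c(I)\subseteq\V(I)$, the theorem and the central Nullstellensatz together give the conjectured statement:

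\begin{cor}
For every left ideal $I\subseteq R$, the set of polynomials vanishing on $\V(I)$ is $\sqrt I$.
\end{cor}

We know of three earlier proofs of Theorem \ref{thm:main}, all of which work by finding spheres inside $\V(I)$. The proof in \cite{AP24} runs down and then up a binary tree of spheres, and the one in \cite{GSV26} is an induction based on similar sets, called balloons. The most streamlined is due to Alon, Chapman and Paran \cite{ACP}. They show that polynomials are multi-affine on products of spheres, and deduce an interpolation lemma for such products. They then cut a point $p\in\V(I)$ into commuting blocks, and use a conjugation lemma from \cite{AP24} in a descending induction to show that $\V(I)$ contains a product of spheres through $p$. Finally, they interpolate from commuting points of this product.

The proof below needs none of these steps, and does not look at which coordinates of $p$ commute. We regard evaluation at $p$ as a vector in the space of functionals $R\to\HH$ that kill $I$. The variables act on this space by commuting operators. The minimal polynomials of the coordinates of $p$ show that our vector is a sum of common eigenvectors. Each common eigenvector is a multiple of the evaluation at a point of $\V_c(I)$, and the theorem follows. No form of the Nullstellensatz is used. Unlike \cite{ACP}, we do not obtain a description of the spheres contained in $\V(I)$.

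Reading the zeros of an ideal from eigenvectors of multiplication operators is a classical idea for commutative polynomials, see \cite{AS} and \cite{MS}. Our use of minimal polynomials parallels Seidenberg's lemma \cite{Sei}, by which an ideal containing a separable polynomial in each variable is radical. The two small computations we need are also known: (\ref{eq:eigen}) is the conjugation behind the usual product formula \cite[Proposition 3.1]{GSV26}, and the vanishing in (\ref{eq:min}) appears in \cite[Section 3.1]{GSV26} and \cite[Lemma 4.2]{ACP}. Our contribution is the observation that, on the dual space, these two computations suffice.

Section \ref{sec:prelim} records two textbook facts. Section \ref{sec:shift} defines the operators and identifies their common eigenvectors, and Section \ref{sec:proof} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $\fri,\frj,\frk$ for the standard quaternion units and identify $\C$ with $\R+\R\fri\subseteq\HH$. The minimal polynomial over $\R$ of a quaternion $q$ is $t-q$ if $q$ is real. Otherwise it is $t^2-(q+\bar q)t+q\bar q$, which has negative discriminant. In both cases its complex roots are simple.

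We include the usual proof of simultaneous diagonalization, to make clear that it needs no assumption on the dimension.

\begin{lemma}\label{lem:diag}
Let $T_1,\dotsc,T_n$ be commuting linear operators on a complex vector space $W$, each annihilated by a nonconstant polynomial with simple roots. Then every $w\in W$ is a finite sum of common eigenvectors of $T_1,\dotsc,T_n$.
\end{lemma}

\begin{proof}
Suppose that $m(T_1)=0$, where $m$ has the simple roots $z_1,\dotsc,z_d$. The Lagrange polynomials $\ell_1,\dotsc,\ell_d$ of these roots sum to $1$, and $m$ divides $(t-z_j)\ell_j$. Hence $w=\sum_j\ell_j(T_1)w$, with the $j$-th summand in $\ker(T_1-z_j)$. These kernels are stable under $T_2,\dotsc,T_n$, so we may repeat the argument in each of them with $T_2$, and so on.
\end{proof}

\section{Shift operators}\label{sec:shift}

Let $R^\vee$ be the set of additive maps $\lambda\colon R\to\HH$ such that $\lambda(hg)=h\lambda(g)$ for all $h\in\HH$ and $g\in R$. Such a map is determined by its values on the monomials $x^\alpha$. For every $p\in\HH^n$, the evaluation $e_p\colon g\mapsto g(p)$ belongs to $R^\vee$. We make $R^\vee$ a complex vector space by multiplying values on the \emph{right}:
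$$(\lambda z)(g)=\lambda(g)z\qquad (z\in\C).$$

\begin{defi}
For $1\leq k\leq n$, the shift operator $T_k$ on $R^\vee$ is given by $(T_k\lambda)(g)=\lambda(x_kg)$.
\end{defi}

As the variables are central, the $T_k$ do map $R^\vee$ to itself, and they commute. They are clearly $\C$-linear.

\begin{lemma}\label{lem:eigen}
If $\lambda\in R^\vee$ is a common eigenvector of $T_1,\dotsc,T_n$, then there are a point $a\in\HH^n_c$ and a quaternion $c\neq0$ such that $\lambda(g)=g(a)c$ for all $g\in R$.
\end{lemma}

\begin{proof}
Let $z=(z_1,\dotsc,z_n)\in\C^n$ be the tuple of eigenvalues, so that $\lambda(x_kg)=\lambda(g)z_k$, and put $c=\lambda(1)$. Then $\lambda(x^\alpha)=cz^\alpha$ for all $\alpha$. In particular $c\neq0$, since $\lambda\neq0$. The point $a=(cz_1c^{-1},\dotsc,cz_nc^{-1})$ has commuting coordinates, and
\begin{equation}\label{eq:eigen}
\lambda(g)=\sum_\alpha g_\alpha cz^\alpha=\sum_\alpha g_\alpha a^\alpha c=g(a)c
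\end{equation}
for every $g=\sum_\alpha g_\alpha x^\alpha\in R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{customthm}{\ref{thm:main}}
For every left ideal $I\subseteq R$, each $f\in R$ that vanishes on $\V_c(I)$ also vanishes on $\V(I)$.
\end{customthm}

\begin{proof}
Fix $p=(q_1,\dotsc,q_n)\in\V(I)$, let $m_k\in\R[t]$ be the minimal polynomial of $q_k$, and put
$$W=\{\lambda\in R^\vee \st \lambda(I)=0 \text{ and } m_k(T_k)\lambda=0 \text{ for } 1\leq k\leq n\}.$$
This complex subspace is stable under every $T_k$, because $x_kI\subseteq I$ and the shift operators commute. It contains $e_p$. Indeed, $e_p(I)=0$, and since the coefficients of $m_k$ are real, for every $\alpha$ we have
\begin{equation}\label{eq:min}
\begin{aligned}
\bigl(m_k(T_k)e_p\bigr)(x^\alpha)&=e_p\bigl(x^\alpha m_k(x_k)\bigr)\\
&=q_1^{\alpha_1}\dotsm q_k^{\alpha_k}\,m_k(q_k)\,q_{k+1}^{\alpha_{k+1}}\dotsm q_n^{\alpha_n}=0.
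\end{aligned}
\end{equation}

By Lemma \ref{lem:diag}, $e_p=\lambda_1+\dotsb+\lambda_r$ for some common eigenvectors $\lambda_j\in W$. By Lemma \ref{lem:eigen}, $\lambda_j(g)=g(a_j)c_j$ for all $g\in R$, where $a_j\in\HH^n_c$ and $c_j\neq0$. From $\lambda_j(I)=0$ we get $a_j\in\V_c(I)$. Therefore
\[f(p)=f(a_1)c_1+\dotsb+f(a_r)c_r=0.\qedhere\]
\end{proof}

The two remarks that follow are not needed for the proof.

\begin{rk}
For $p=(\fri,\frj)$, the decomposition of $e_p$ reads
$$g(\fri,\frj)=\tfrac12 g(\fri,\fri)+\tfrac12 g(\fri,-\fri)-\tfrac12 g(\fri,\fri)\frk+\tfrac12 g(\fri,-\fri)\frk.$$
Both sides change sign when $g$ is multiplied by $x_1^2$ or $x_2^2$, so this is verified by taking $g=1,x_1,x_2,x_1x_2$. The four summands have the eigenvalues $(\fri,\fri)$, $(\fri,-\fri)$, $(-\fri,-\fri)$ and $(-\fri,\fri)$, respectively.
\end{rk}

\begin{rk}
Replace $\HH$ by a division ring $D$ with center $F$. The proof still gives $f(p)=0$ if the coordinates of $p\in\V(I)$ are algebraic over $F$ and their minimal polynomials split into distinct linear factors over a single field $L$ with $F\subseteq L\subseteq D$. One only has to write $F$ and $L$ in place of $\R$ and $\C$.

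Some hypothesis is necessary, as was shown in \cite[Section 6]{ACP} by means of quadratic forms over a function field. The splitting condition points to an elementary example as well. Take $D=\Q+\Q\fri+\Q\frj+\Q\frk$, and let $I\subseteq D[x_1,x_2]$ be generated by $x_1^2+1$ and $x_2^2+2$. The last two equalities in (\ref{eq:min}) show that $(\fri,\fri+\frj)\in\V(I)$. A point $(u,v)\in\V_c(I)$ would satisfy $(uv)^2=2$, which in $\HH$ forces $uv=\pm\sqrt2\notin D$. So $\V_c(I)$ is empty, and $f=1$ vanishes on $\V_c(I)$ but not on $\V(I)$.
\end{rk}

We end by recalling a problem from \cite{ACP} which this remark does not settle: for exactly which division rings is the analogue of Theorem \ref{thm:main} true?

\end{document}
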